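\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A Piecewise Linear Density for Random Balanced Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call $n$ random variables a random balanced sample (RBS) if each is
uniform on $[-1,1]$ and they add up to $0$. Bubenik and Holbrook
constructed, for every $n$, RBS densities supported on the whole
zero-sum section $M(n)$ of the cube. They also showed, with computer
assistance, that for $5\leq n\leq250$ no RBS density depends only on the
maximum norm. We give short elementary proofs of both results. For the
first, one formula gives a bounded, piecewise linear RBS density for all
$n\geq3$, and it can be sampled in linear time. For the second, a
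differential inequality replaces the computation and removes the
restriction $n\leq250$.
\end{abstract}

\maketitle

\section{Introduction} \label{section:1}

This note simplifies and strengthens the two main results of Bubenik and
Holbrook~\cite{BH} on balanced samples. One says that such samples can
always be given densities with the largest possible support. The other
says that the classical densities for three and four variables have no
analogue, of the same form, for more variables.

\begin{defn}
A random vector $\vec X=(X_1,\dots,X_n)$ is a \emph{random balanced
sample} (RBS) if every $X_k$ is uniform on $[-1,1]$ and $\vec X$ takes
its values in the polytope
\[
   M(n)=\{\vec x\in[-1,1]^n : x_1+\dots+x_n=0\}.
\]
\end{defn}

Averaging a function over a RBS gives an unbiased estimate of its mean on
$[-1,1]$, and the estimate is exact for linear functions. Such samples
therefore extend the antithetic pairs of Hammersley and Morton~\cite{HM}.
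Constructions for all $n$ were given by Gaffke and R\"uschendorf~\cite{GR}
and by Arvidsen and Johnsson~\cite{AJ}; Casarin, Craiu, Frattarolo and
Robert~\cite{CCFR} review these and many others. The same problem arises
in the continuous Colonel Blotto game~\cite{GW}.

It is harder to find a RBS that has a density on $M(n)$. As recounted
in~\cite{BH}, Robson observed that a multiple of
$\|\vec x\|_\infty=\max_k|x_k|$ works for $n=3$, and Gerow~\cite{Gerow}
did the same for $n=4$. For larger $n$, Gerow and Holbrook~\cite{GH} used
fractal measures. Densities supported on all of $M(n)$ were then obtained
in \cite[\S2]{BH} by redistributing pairs of coordinates of a degenerate
RBS and permuting the result. That argument has separate constructions
for even and odd $n$, a rearrangement lemma for each, and a Lipschitz
estimate for absolute continuity.

In \S\ref{section:2} we reach the same conclusion with a different
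sampler, whose density can be written down. We first balance the sample
modulo $1$, and then subtract $1$ from a random set of coordinates. The
ingredients are old. Uniform variables constrained modulo $1$ are a
standard source of pairwise independence (see~\cite{LZ} for related
copulas), and reduction modulo $1$ is already used in~\cite{AJ}. The
random set is drawn by the Midzuno--Sen scheme of survey
sampling~\cite{Midzuno,Sen}. We have not found this combination, or the
resulting density, in the literature.

In \S\ref{section:3} we classify the RBS densities that are functions of
$\|\vec x\|_\infty$. We start from the integral equation of
\cite[\S3]{BH}, which we derive again. There it is solved by Laplace
transforms, and the cases $6\leq n\leq250$ are settled by locating the
roots of certain polynomials on a computer. Here one inequality excludes
all $n\geq5$. The two sections are independent, and neither relies on a
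result from the papers cited.

\section{A density with full support} \label{section:2}

\subsection{Goals} \label{subsection:2.1}

Following \cite{BH}, we want a RBS that has a density, has all of $M(n)$
as its support, and is cheap to generate. For $n=2$ the pair $(X_1,-X_1)$
does this, so \emph{from now on $n\geq3$}. Densities on $M(n)$ are taken
with respect to $dx_1\cdots dx_{n-1}$. This measure is $n^{-1/2}$ times
the Euclidean $(n-1)$--volume, so it is invariant under permutations of
the $n$ coordinates and under $\vec x\mapsto-\vec x$.

\subsection{Unfolding} \label{subsection:2.2}

Generate $\vec X$ in three steps.
\begin{enumerate}
\item[1.] Take $U_1,\dots,U_{n-1}$ independent and uniform on $(0,1)$, and
choose $U_n\in[0,1)$ so that $K=U_1+\dots+U_n$ is an integer. Then
$1\leq K\leq n-1$.
\item[2.] Choose one index from $\{1,\dots,n\}$, taking $j$ with
probability
\[
   q_j=\frac{1-U_j}{n-K}.
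\]
Add $K-1$ of the other $n-1$ indices, chosen uniformly without
replacement. Call the resulting $K$--element set $A$.
\item[3.] Put $X_k=U_k-1$ for $k\in A$, and $X_k=U_k$ for $k\notin A$.
\end{enumerate}
Note that $\sum_j q_j=1$. The procedure uses $O(n)$ random numbers and
arithmetic operations.

\begin{lem} \label{lem:rbs}
The vector $\vec X$ is a RBS.
\end{lem}

\begin{proof}
We have $\sum_k X_k=K-|A|=0$. The variables $U_1,\dots,U_n$ are uniform
and pairwise independent: given all but one of $U_1,\dots,U_{n-1}$, the
variable $U_n$ is still uniform, and $n\geq3$. By step~2,
\[
   P\{k\in A\mid\vec U\}=q_k+(1-q_k)\frac{K-1}{n-1}
   =\frac{K-U_k}{n-1}=\frac1{n-1}\sum_{j\neq k}U_j .
\]
Pairwise independence now gives $P\{k\in A\mid U_k\}=\frac12$. Thus $X_k$
equals $U_k$ or $U_k-1$ according to a fair coin independent of $U_k$,
and so it is uniform on $[-1,1]$.
\end{proof}

\subsection{Covering $M(n)$} \label{subsection:2.3}

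Let $\kappa(\vec x)$ be the number of negative coordinates of $\vec x$,
and let $\|\vec x\|_1=\sum_k|x_k|$. At every nonzero point of $M(n)$ we
have $1\leq\kappa(\vec x)\leq n-1$.

\begin{thm} \label{thm:density}
For every $n\geq3$, the RBS $\vec X$ has the density
\begin{equation} \label{E:density}
   h(\vec x)=\frac{\|\vec x\|_1}{2(n-1)\dbinom{n-2}{\kappa(\vec x)-1}}
   \qquad(\vec x\in M(n),\ \vec x\neq0).
\end{equation}
In particular, its support is all of $M(n)$, which has dimension $n-1$.
\end{thm}

\begin{proof}
Fix $a\subset\{1,\dots,n\}$ with $|a|=k$, where $1\leq k\leq n-1$, and let
$\vec 1_a$ be its indicator vector. Let $M_a$ consist of the
$\vec x\in M(n)$ with $-1<x_j<0$ for $j\in a$ and $0<x_j<1$ for
$j\notin a$. The disjoint sets $M_a$ cover $M(n)$ up to a null set, and
almost surely $\vec X\in M_a$ exactly when $A=a$.

The translation $\vec u=\vec x+\vec 1_a$ maps $M_a$ onto
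$\{\vec u\in(0,1)^n:\sum_j u_j=k\}$, and $(U_1,\dots,U_{n-1})$ has density
$1$. Hence the density of $\vec X$ at $\vec x\in M_a$ is
\[
   P\{A=a\mid\vec U=\vec u\}
   =\sum_{j\in a}\frac{1-u_j}{n-k}\cdot\binom{n-1}{k-1}^{-1}
   =\frac{\sum_{j\in a}|x_j|}{(n-1)\binom{n-2}{k-1}} .
\]
The last numerator is $\frac12\|\vec x\|_1$, because $\sum_j x_j=0$. This
proves \eqref{E:density}. Since $h$ is positive except at the origin, the
support is $M(n)$.
\end{proof}

\begin{rem}
The density $h$ is bounded, symmetric in the coordinates, and linear on
each $M_a$. On $M(3)$ we have $\|\vec x\|_1=2\|\vec x\|_\infty$, so
$h=\frac12\|\vec x\|_\infty$ is Robson's density. His example therefore
does extend to every $n$, once it is written in terms of the $1$--norm.
\end{rem}

\section{Gerow--Robson densities} \label{section:3}

As in \cite{BH}, a \emph{Gerow--Robson} (G--R) density is a probability
density on $M(n)$ of the form $f(\|\vec x\|_\infty)$. In this section
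$\vec X$ has such a density. Since the volume of $sM(n)$ is proportional
to $s^{n-1}$, the variable $R=\|\vec X\|_\infty$ has a density $g(s)$ on
$[0,1]$ proportional to $s^{n-2}f(s)$. Thus $g$ determines the G--R
density, and every probability density $g$ on $[0,1]$ occurs.

\begin{thm} \label{thm:GR}
Let $n\geq3$. The G--R density corresponding to $g$ defines a RBS if and
only if $n\in\{3,4\}$ and $g(s)=ns^{n-1}$ almost everywhere.
\end{thm}

For $n\leq250$ this is the main theorem of \cite[\S3]{BH}, where the case
$n=5$ is credited to an earlier working paper of Gerow and Holbrook.
Bubenik and Holbrook conjectured that their criterion on polynomial roots
holds for all $n\geq6$, which would give Theorem~\ref{thm:GR}. We prove
the theorem directly and make no claim about those roots.

We first find the distribution of a coordinate. Let $\phi_k$ be the
density of a sum of $k$ independent variables uniform on $[-1,1]$, and
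define a probability density on $[0,1]$ by
\[
   p(r)=\frac{\phi_{n-2}(1+r)+\phi_{n-2}(1-r)}{\int_0^2\phi_{n-2}(x)\,dx}.
\]

\begin{prop} \label{prop:equation}
The vector $\vec X$ is a RBS if and only if
\begin{equation} \label{E:equation}
   g(t)+(n-1)\int_t^1 p(t/s)\,g(s)\,\frac{ds}{s}=n
   \quad\text{for almost every }t\in(0,1).
\end{equation}
\end{prop}

\begin{proof}
The $2n$ cones $\{\vec x\in M(n):\pm x_j=\|\vec x\|_\infty\}$ cover $M(n)$
and overlap in null sets. Coordinate permutations and
$\vec x\mapsto-\vec x$ permute them transitively and preserve the
distribution of $\vec X$. So each cone has probability $1/(2n)$, and $R$
has conditional density $g$ on each.

On the cone $x_n=\|\vec x\|_\infty$, write
$\vec x=s(z_1,\dots,z_{n-1},1)$. Then $\vec z$ ranges over the facet
$\{\vec z\in[-1,1]^{n-1}:\sum_jz_j=-1\}$, and the volume element is
$s^{n-2}\,ds\,dz_1\cdots dz_{n-2}$. Conditionally on this cone, therefore,
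$X_1=RZ_1$ with $\vec Z$ uniform on the facet and independent of $R$. The
slice of the facet at a given $z_1$ is
$\{z_2+\dots+z_{n-1}=-1-z_1\}\cap[-1,1]^{n-2}$, whose volume is
proportional to $\phi_{n-2}(1+z_1)$. Hence $|Z_1|$ has density $p$.

By symmetry, $|X_1|$ is distributed as $R|Z_1|$ on each of the $2n-2$
cones with $j\neq1$. On the other two, $|X_1|=R$. The left side of
\eqref{E:equation} is thus $n$ times the density of $|X_1|$. All the
variables $\pm X_k$ have the same distribution, so $\vec X$ is a RBS
exactly when this density is $1$.
\end{proof}

We need to know only whether $p$ is flat or bends downward at $0$.

\begin{lem} \label{lem:kernel}
If $n\in\{3,4\}$, then $p=1$ on $(0,1)$. If $n\geq5$, then $p$ is
continuous, and there is a constant $c>0$ such that $p(r)\leq p(0)-cr^2$
on $[0,1]$.
\end{lem}

\begin{proof}
The first claim follows from $\phi_1=\frac12I_{[-1,1]}$ and
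$\phi_2(x)=\frac14\max(2-|x|,0)$. For $k\geq2$, the function $\phi_k$ is
even and continuous, it vanishes on $[k,\infty)$, and
\begin{equation} \label{E:derivative}
   2\phi_{k+1}'(x)=\phi_k(x+1)-\phi_k(x-1).
\end{equation}
If $0<x<k+1$, then $|x-1|<\min(x+1,k)$. So \eqref{E:derivative} shows by
induction that $\phi_k'<0$ on $(0,k)$ for all $k\geq2$.

Now let $n\geq5$ and $\psi=\phi_{n-3}$. There is $b>0$ with $\psi'\leq-b$
on $(1,2)$: for $n=5$ take $b=\frac14$, and for $n>5$ note that $\psi'$
is continuous and negative on $[1,2]$. By \eqref{E:derivative} and
evenness, $p'(r)$ is a fixed positive multiple of
\[
   \psi(2+r)-\psi(2-r)\leq\psi(2)-\psi(2-r)\leq-br
   \qquad(0\leq r\leq1).
\]
Integrating from $0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GR}]
Let $n\in\{3,4\}$, and put $w(t)=\int_t^1g(s)\,ds/s$, so that $g=-tw'$.
Since $p=1$, equation \eqref{E:equation} reads $(t^{1-n}w)'=-nt^{-n}$. Its
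only locally absolutely continuous solution with $w(1)=0$ is
$w=\frac n{n-1}(1-t^{n-1})$. Thus \eqref{E:equation} holds exactly when
$g(t)=nt^{n-1}$ almost everywhere.

Let $n\geq5$, and suppose that \eqref{E:equation} holds. Put
\[
   \lambda=(n-1)p(0),\qquad u(t)=\int_0^t g(s)\,\frac{ds}{s}.
\]
As $p(0)$ is the maximum of a probability density on $[0,1]$, we have
$\lambda\geq n-1>2$. In \eqref{E:equation}, discard the term $g(t)\geq0$
and let $t\to0$ through points where the equation holds. Fatou's lemma
gives
\begin{equation} \label{E:fatou}
   \lambda u(1)\leq n .
\end{equation}
In particular $u$ is finite and absolutely continuous, with $tu'=g$. By
\eqref{E:equation} and Lemma~\ref{lem:kernel}, for almost every $t$,
\begin{align*}
   g(t)&\geq n-\lambda\bigl(u(1)-u(t)\bigr)
          +(n-1)c\,t^2\int_t^1\frac{g(s)}{s^3}\,ds\\
       &\geq 2u(t)+c\,t^2P\{R>t\},
\end{align*}
where the second step uses \eqref{E:fatou}, $\lambda>2$ and $s\leq1$.
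Therefore
\[
   \left(\frac{u(t)}{t^2}\right)'=\frac{g(t)-2u(t)}{t^3}
   \geq\frac{c\,P\{R>t\}}{t}.
\]
Integrating over $[\epsilon,1]$ and using $u(\epsilon)\geq0$, we get
\[
   u(1)\geq c\int_\epsilon^1P\{R>t\}\,\frac{dt}{t}.
\]
Since $P\{R>t\}\to1$ as $t\to0$, the right side tends to infinity as
$\epsilon\to0$. This contradicts \eqref{E:fatou}.
\end{proof}

\end{document}
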